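\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bk}{\Bbbk}
\newcommand{\kc}{\overline{\Bbbk}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wDelta}{\widetilde{\Delta}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\one}{\mathbf{1}}
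\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title[Compactifications of $\bA^2$: a short proof]{A short proof of Sawahara's classification of compactifications of the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawahara described the del Pezzo surfaces of rank one that contain the affine plane over a field of characteristic zero, and listed their boundaries in the log canonical case. We give a short proof of his theorem. A minimality argument shows that the minimal resolution is a tower of blow-ups of Galois orbits over the projective plane or a Hirzebruch surface, and the $52$ boundary graphs are read off from this tower. The proof uses neither Morrow's classification nor the known results over algebraically closed fields.
\end{abstract}

\maketitle

Throughout, $\bk$ is a field of characteristic zero, $\kc$ is an algebraic closure of $\bk$, and $G=\mathrm{Gal}(\kc/\bk)$.

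\section{Introduction}\label{1}

\subsection{Cylinders in del Pezzo fibrations}
A complex del Pezzo fibration has a vertical $\bA^2$-cylinder exactly when its generic fiber contains the affine plane over the function field of the base (\cite[Lemma 3]{DK18}). The generic fiber has rank one over that field, but its rank may grow over the algebraic closure. One is therefore led to classify the del Pezzo surfaces of rank one over $\bk$ that contain $\bA^2_{\bk}$.

\subsection{Compactifications of the affine plane}
A \emph{compactification} of $\bA^2_{\bk}$ is a pair $(S,\Delta)$, where $S$ is a normal projective surface over $\bk$ and $\Delta$ is a reduced divisor with $S\setminus\Delta\simeq\bA^2_{\bk}$. Over $\bC$, Morrow \cite{Mo73} classified the minimal smooth compactifications with normal crossing boundary. Compactifications of rank one with Du Val, quotient and log canonical singularities were treated in \cite{MZ88}, \cite{Ko01} and \cite{KT09}, respectively. Using Puiseux series, Mondal \cite{Mon11} bounded the number of singular points of any normal compactification of $\bC^2$ and described the resolution graphs when the boundary is irreducible. Non-closed fields were treated by Sawahara \cite{Sw22}.

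\subsection{Main result}
A normal projective surface $S$ over $\bk$ is a \emph{numerical del Pezzo surface} if $-K_{S_{\kc}}$ has positive square and positive degree on every curve, for Mumford's intersection product. It is an \emph{lc del Pezzo surface} if, in addition, $S_{\kc}$ is log canonical. The \emph{rank} $\rho$ is that of the N\'eron--Severi group, and $\Sing(S)$ is the set of $\bk$-rational singular points. We give a new proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.2]{Sw22}}]\label{main}
Let $S$ be a numerical del Pezzo surface of rank one over $\bk$ with $S_{\kc}$ singular, and let $(S,\Delta)$ be a compactification of $\bA^2_{\bk}$. Denote by $\sigma:\wS\to S$ the minimal resolution and by $\wDelta$ the reduced preimage of $\Delta$.
\begin{enumerate}
\item The divisor $\wDelta_{\kc}$ has simple normal crossings.
\item The singular points satisfy:
\begin{enumerate}
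\item[(i)] $\sharp\Sing(S)\ge1$;
\item[(ii)] $\sharp\Sing(S)\le2$, with equality exactly when $\sharp\Sing(S_{\kc})=2$;
\item[(iii)] $\sharp\Sing(S_{\kc})\in\{1,\ \rho(S_{\kc})+1\}$.
\end{enumerate}
\item If $S$ is an lc del Pezzo surface and $\rho(S_{\kc})>1$, then the weighted dual graph of $\wDelta_{\kc}$ is among the graphs {\rm(1)--(52)} of Appendix \ref{A}.
\end{enumerate}
\end{thm}

Appendix \ref{A} is Sawahara's list, with his numbering, in a compact notation. The labels of three of his pictures are misprinted in the arXiv version, and we state them in corrected form (see Remark \ref{misprint}).

The proof in \cite{Sw22} works downward from $\wS$. It contracts boundary curves, controls each contraction by Morrow's classification, quotes \cite{Ko01,KT09} when $\Delta_{\kc}$ is irreducible, and then examines nine subcases according to the type of singularity. We work upward instead. Among the smooth compactifications that dominate both $S$ and a plane or Hirzebruch surface, we take a smallest one and show that it is $\wS$. The boundary is then one of six chains, with copies of a single tree attached (Proposition \ref{graph}). This description holds for arbitrary singularities and gives (1) and (2) at once. Log canonicity bounds one determinant of the attached tree, and this gives (3).

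Several ideas come from earlier work. Descent by elementary transformations is the method of Lamy's proof of Jung's theorem \cite{La02}. A morphism from $\wS$ to a plane or Hirzebruch surface is obtained from Morrow's theorem in \cite[Lemma 4.5]{KT09} and \cite[Lemma 6.1]{Sw22}. For irreducible boundary over $\bC$, our normalization of this morphism and the resulting shape of the graph appear in \cite[Lemmas 3.2 and 3.3]{Sw23}. The calculus of twigs is due to Fujita \cite{Fuj82}, and Lemma \ref{euclid} is a form of the classical Euclidean transformation (cf.\ \cite{Mi78}). Besides basic surface theory, the only classification we use is that of log canonical surface singularities, which is how the hypothesis of (3) enters.

\subsection{Organization of article}
In \S\ref{2} we translate the hypotheses of Theorem \ref{main}, and in \S\ref{3} we set up the notation for graphs. In \S\ref{4} we determine the shape of the boundary. Assertions (1) and (2) are proved in \S\ref{5}, and assertion (3) in \S\ref{6}.

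\begin{conventions}
Points, curves and dual graphs are taken over $\kc$, while morphisms between compactifications are defined over $\bk$. A curve and its proper transforms have the same name. A vertex of a tree is \emph{branching} if it has at least three neighbors, and its \emph{branches} are the connected components of its complement. For a weighted graph $T$, we write $d(T)$ for the determinant of minus its intersection matrix, with $d(\emptyset)=1$. This number does not change when a point of the corresponding divisor is blown up.
\end{conventions}

\section{Preliminaries}\label{2}

From now on, $(S,\Delta)$ is as in Theorem \ref{main}, and $C_1,\dots,C_n$ are the components of $\Delta_{\kc}$.

\begin{lem}\label{orbit}
We have $n=\rho(S_{\kc})$, and $G$ permutes $C_1,\dots,C_n$ transitively.
\end{lem}

\begin{proof}
Since $-K_{S_{\kc}}$ is numerically ample, $K_{S_{\kc}}$ is not linearly equivalent to an effective divisor. Hence $H^2(S_{\kc},\sO)=0$ by duality. Also $H^1(\wS_{\kc},\sO)=0$, because $\wS_{\kc}$ is rational. The Leray sequence now gives $R^1\sigma_*\sO=0$, so the singularities are rational. Rational surface singularities are $\bQ$-factorial (\cite[Proposition 17.1]{Li69}).

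The affine plane has trivial class group and only constant units, so the $C_i$ form a basis of the class group of $S_{\kc}$. They are numerically independent, because numerical and linear equivalence agree on $\wS_{\kc}$. Thus $n=\rho(S_{\kc})$. The sums over the $G$-orbits are numerically independent $\bQ$-Cartier divisors on $S$, so there is only one orbit.
\end{proof}

We use the classification of log canonical surface singularities in the following form.

\begin{lem}[\cite{A92}]\label{lc}
Suppose that the exceptional divisor of the minimal resolution of a log canonical surface singularity is a simple normal crossing tree of rational curves. Then its dual graph is of one of the following kinds.
\begin{enumerate}
\item It is a chain.
\item It has exactly one branching vertex, and the determinants $d_1,\dots,d_s$ of the branches satisfy $\sum_i(1-1/d_i)\le2$.
\item It has exactly two branching vertices. Each has three branches, two of which are single $(-2)$-vertices.
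\end{enumerate}
\end{lem}

In case (2), either $s=3$ and $\sum_i1/d_i\ge1$, or $s=4$ and all $d_i$ equal $2$.

\section{Twigs and arms}\label{3}

\subsection{Twigs}
The \emph{twig} $A=[m_1,\dots,m_r]$ is the chain with self-intersection numbers $-m_1,\dots,-m_r$. We write ${}^tA$ for the reversed twig, $\overline A$ for $A$ without its first entry, and $\underline A$ for $A$ without its last entry. Brackets also denote concatenation, and $t\times2$ stands for $t$ entries equal to $2$.

A non-empty twig is \emph{admissible} if all its entries are at least $2$. By continued fractions, $A\mapsto d(\overline A)/d(A)$ is a bijection from the admissible twigs to $\bQ\cap(0,1)$, and this fraction is in lowest terms (cf.\ \cite[Corollary (3.8)]{Fuj82}). For admissible $A$ and $B$ we have
\[
d([A,1,B])=d(A)d(B)-d(\underline A)d(B)-d(A)d(\overline B).
\]
Hence there is a unique admissible twig $A^*$ with $d([A,1,A^*])=0$, and $d(A^*)=d(A)$. This is Fujita's \emph{adjoint} of $A$. Let $m_A\ge3$ be the last entry of $A^*$ plus one.

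\begin{defin}\label{W}
For $A$ admissible or empty and $c\ge1$, put $W(A,c)=[A,1,B]$, where
\[
B=\begin{cases}
[(c-1)\times2]&\text{if }A=\emptyset,\\
\underline{A^*}&\text{if }A\ne\emptyset\text{ and }c=1,\\
[\underline{A^*},m_A,(c-2)\times2]&\text{if }A\ne\emptyset\text{ and }c\ge2.
\end{cases}
\]
We abbreviate $T_t=W(\emptyset,t+1)=[1,t\times2]$ for $t\ge0$.
\end{defin}

\begin{lem}\label{euclid}
Let $\Gamma$ be a smooth curve on a smooth surface over $\kc$. Perform a sequence of point blow-ups, the first on $\Gamma$ and each later one on the newest exceptional curve. Suppose that the reduced total transform of $\Gamma$ is a chain with $\Gamma$ at one end, and that $\Gamma^2$ has decreased by $c$. Then the exceptional divisor, read starting from $\Gamma$, is $W(A,c)$ for some $A$, and its determinant is $1$.
\end{lem}

\begin{proof}
The determinant is $d([1])=1$. The centers lying on $\Gamma$ are the first $c$ centers, and they produce $[1,(c-1)\times2]=W(\emptyset,c)$. Suppose that more blow-ups follow. Since we have a chain at every stage, each further center is either a node of the exceptional divisor or a smooth point on the far end of the chain.

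Let $c\ge2$. Then the newest curve is never the far end. So all further centers are nodes, and they affect only the initial part $[1,2]$ of the twig. Performed on $[1,1]$ instead, the same blow-ups would give a twig $[A,1,A']$ with $A$ and $A'$ admissible. Its determinant is $d([1,1])=0$, so $A'=A^*$. Raising the last entry by one and restoring the other $c-2$ vertices gives $W(A,c)$.

Let $c=1$. Append an auxiliary vertex to obtain $[1,1]$, and regard a blow-up at a smooth point of the far end as a blow-up of its node with the auxiliary vertex. As before we arrive at $[A,1,A^*]$. Deleting the auxiliary vertex leaves $W(A,1)$.
\end{proof}

\begin{rem}
In \cite[Definition 3.6]{Sw22}, $m_A$ is defined as $j+3$, where $j$ is the number of $2$'s at the beginning of $\underline A$. This agrees with our definition. Indeed, the blow-ups of $[1,1]$ above first give $[(j+1)\times2,1,j+2]$ for some $j\ge0$, and then either stop or continue with $[j\times2,3,1,2,j+2]$. After that, the first $j$ entries and the last entry stay fixed, and the entry $3$ can only grow.
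\end{rem}

\subsection{Arms}
We need to attach trees to certain \emph{marked} vertices of a twig. Marked entries are printed in bold, and the marked vertex of $W(A,c)$ is its $(-1)$-vertex.

\begin{defin}\label{arm}
Let $X$ be a weighted tree with a root and with a positive integer $c$, called its \emph{drop}. For a marked twig $\sK$ and $b\ge0$, let $\sK\{bX\}$ be the graph obtained as follows: join $b$ copies of $X$ by their roots to each marked vertex, and lower the self-intersection number of that vertex by $bc$.

\emph{Arms} are defined recursively. The arms of drop $c$ are
\begin{itemize}
\item the twigs $W=W(A,c)=[A,1,B]$;
\item the trees $W\{rX'\}$, where $W$ is as above, $X'$ is an arm and $r\ge1$, with $r\ge2$ if $B=\emptyset$.
\end{itemize}
In both cases the root is the first vertex of $W$.
\end{defin}

\begin{eg}
The arm $X=[\one,2]\{T_0\}$ has drop $2$. Its root is a $(-2)$-vertex, joined to a $(-2)$-vertex and to a $(-1)$-vertex. The graph $[\zero,2]\{2X\}$ consists of a $(-4)$-vertex joined to one $(-2)$-vertex and to the roots of two copies of $X$. This is graph (23).
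\end{eg}

\section{Boundaries of compactifications of the affine plane}\label{4}

\subsection{The tower of blow-ups}
A \emph{model} is a smooth projective surface over $\bk$ containing the given plane $S\setminus\Delta$ as an open subset. A model \emph{dominates} another model, or $S$, if the identity of the plane extends to a morphism. By Zariski's main theorem (\cite[Theorem V.5.2]{Ha77}), a model dominates $S$ exactly when all the $C_i$ appear on it as curves.

A model is \emph{standard} if, over $\kc$, it is $\bP^2$ with boundary a line $L$, or $\bF_m$ with boundary $M+F$. Here $M$ is a section with $M^2=-m\le0$ and $F$ is a fiber. When $m=0$, the group $G$ may interchange $M$ and $F$.

\begin{prop}\label{tower}
There is a sequence of models
\[
\wS=Y_\ell\to\dots\to Y_1\to Y_0\qquad(\ell\ge0)
\]
such that $Y_0$ is standard and $Y_{j+1}\to Y_j$ is the blow-up of the image $P_j$ of $C_1\cup\dots\cup C_n$, which is one $G$-orbit of points. One of the following holds:
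\begin{enumerate}
\item[(P)] $Y_0=\bP^2$, $\ell\ge1$ and $\sharp P_0\ge2$;
\item[(H)] $Y_0=\bF_m$ with $m\ge2$, and either $\ell=0$ or $P_0\subset F\setminus M$;
\item[(Q)] $Y_0=\bF_0$, $\ell\ge1$, $G$ interchanges $M$ and $F$, and $P_0$ avoids $M\cap F$.
\end{enumerate}
If $\ell=0$, then $\Delta_{\kc}=F$. If $\ell\ge1$, then the $C_i$ are the exceptional curves of the last blow-up, and all other components of $\wDelta_{\kc}$ have self-intersection number at most $-2$.
\end{prop}

\begin{proof}
Call a model \emph{good} if it dominates both $S$ and a standard model. Resolving the map $\bP^2_{\bk}\dashrightarrow S$ gives a good model. Let $Y$ be a good model with the fewest boundary components. Among the standard models dominated by $Y$, choose $Y_0$ as late as possible in the list
\[
\bF_0,\ \bP^2,\ \bF_1,\ \bF_2,\ \bF_3,\ \dots.
\]
This is possible because $m\le-M^2$ on $Y$, and $Y$ has finitely many boundary components.

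Suppose that $Y$ dominates $Y_j$ and that the $C_i$ are not curves on $Y_j$. By Lemma \ref{orbit}, their images form one orbit $P_j$. Then $Y$ dominates the blow-up $Y_{j+1}$ of $P_j$ (\cite[Proposition V.5.3]{Ha77}). This process ends with a model $Y_\ell$ on which the $C_i$ appear. This model is good, so $Y=Y_\ell$ by minimality.

If $\ell=0$, then $Y$ is standard and maps onto the singular surface $S$. This forces $Y=\bF_m$ with $m\ge2$, and $Y\to S$ is the contraction of $M$. So the proposition holds in this case.

Let $\ell\ge1$. Then the $C_i$ are the exceptional curves of the last step. All other boundary curves of $Y$ are contracted in $S$, so their intersection matrix is negative definite. An exceptional curve of an earlier step contains a center of the next step, so its self-intersection number on $Y$ is at most $-2$. It remains to study the boundary of $Y_0$. We use two observations.
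\begin{enumerate}
\item[(a)] \emph{The orbit $P_0$ does not contain the point $M\cap F$.} Otherwise $P_0$ is that point. Contracting $F$ on $Y_1$ (if $m\ge1$), or $M+F$ (if $m=0$), then gives $\bF_{m+1}$ or $\bP^2$, respectively. This contradicts the choice of $Y_0$.
\item[(b)] \emph{Let $E$ be a $G$-invariant boundary component of $Y_0$. If $E$ is a $(-1)$-curve on some $Y_j$ and its contraction there is a standard model, then $E^2\le-2$ on $Y$.} Otherwise $Y\to Y_j$ is an isomorphism near $E$. Contracting $E$ on $Y$ then gives a smaller good model.
\end{enumerate}

Suppose $Y_0=\bP^2$. Then $\sharp P_0\ge2$, since otherwise $Y_1=\bF_1$ comes later in the list. If $\sharp P_0\ge3$, then $L^2\le-2$ on $Y$. If $\sharp P_0=2$, then contracting $L$ on $Y_1$ gives $\bF_0$, so $L^2\le-2$ on $Y$ by (b).

Suppose $Y_0=\bF_m$ with $m\ge1$. Since $F$ is $G$-invariant and becomes negative on $Y$, it contains $P_0$. By (a), $P_0\subset F\setminus M$. Thus $M^2=-m$ on $Y$, and (b) with $j=0$ excludes $m=1$. If $\sharp P_0\ge2$, then $F^2\le-2$ on $Y$. If $\sharp P_0=1$, then contracting $F$ on $Y_1$ gives $\bF_{m-1}$, so $F^2\le-2$ on $Y$ by (b).

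Suppose $Y_0=\bF_0$. Both $M$ and $F$ become negative on $Y$, so both meet $P_0$. By (a), $G$ interchanges them and they still meet on $Y$. They have the same self-intersection number there, and it is at most $-2$ by negative definiteness.

In every case $Y\to S$ contracts no $(-1)$-curve. Therefore $Y=\wS$.
\end{proof}

\subsection{The dual graph}
Let $D_j$ be the boundary of $Y_j$. It has simple normal crossings, since it arises from $D_0$ by blowing up points.

\begin{lem}\label{fiber}
Let $x\in P_j$ be a smooth point of $D_j$, lying on the component $\Gamma$. Then the preimage of $x$ in $\wS$ is an arm $X$ whose root meets $\Gamma$, and the blow-ups over $x$ lower $\Gamma^2$ by the drop of $X$. Conjugate points give the same arm.
\end{lem}

\begin{proof}
The last assertion follows by applying $G$. For the others we use descending induction on $j$. For $i>j$, let $W_i$ be the preimage of $x$ in $Y_i$. Let $h\le\ell$ be the largest index such that $\Gamma+W_i$ is a chain with $\Gamma$ at one end for all $j<i\le h$.

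The stabilizer $G_x$ preserves $\Gamma$, so it preserves every component and every node of these chains. For $j<i\le h$ with $i<\ell$, the set $P_i\cap W_i$ is one $G_x$-orbit. Hence it is a single node, or it consists of smooth points of $D_i$ on one component. For $i<h$ it is a single point, because the next stage is again a chain. Moreover, $P_i$ lies on the exceptional curves of $Y_i\to Y_{i-1}$. So Lemma \ref{euclid} applies and gives $W_h=W(A,c)$.

If $h=\ell$, we are done. If $h<\ell$, then by the maximality of $h$, the set $P_h\cap W_h$ consists of $r\ge1$ smooth points of $D_h$ on the $(-1)$-curve of $W_h$, with $r\ge2$ if that curve is the far end. By induction these points give the same arm $X'$. Thus $X=W(A,c)\{rX'\}$.
\end{proof}

\begin{prop}\label{graph}
The weighted dual graph of $\wDelta_{\kc}$ is $\sK\{bX\}$, where $X$ is an arm and $(\sK,b)$ is one of the following:
\[
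\begin{array}{llll}
\sP=[\mathbf{-1}],&b\ge3;\qquad&\sP(A,c)=[{}^tW(A,c),\,2c-1,\,W(A,c)],&b\ge0;\\[2pt]
\sH_m=[\zero,m],&b\ne1;&\sH_m(A)=[A,\one,A^*,m],&b\ge0;\\[2pt]
\sQ=[\zero,\zero],&b\ge2;&\sQ(A)=[{}^t(A^*),\one,{}^tA,A,\one,A^*],&b\ge0.
\end{array}
\]
Here $m\ge2$, $c\ge2$ and $A$ is admissible. In $\sP(A,c)$ the twig $A$ may also be empty, and both $(-1)$-vertices are marked. If $b>0$, then every marked vertex is branching.
\end{prop}

\begin{proof}
By Proposition \ref{tower} and Lemma \ref{fiber}, the graph is
\begin{equation}\label{first}
\sP\{bX\}\ (b\ge2),\qquad\sH_m\{bX\}\ (b\ge0)\qquad\text{or}\qquad\sQ\{bX\}\ (b\ge1).
\end{equation}
It remains to rewrite $\sP\{2X\}$, $\sH_m\{X\}$ and $\sQ\{X\}$. Write $X=W\{rX'\}$ with $r\ge0$ and $W=W(A_0,c)=[A_0,1,B]$. In these three graphs the marked vertices have self-intersection numbers $1-2c$, $-c$ and $-c$, respectively. These numbers are at most $-2$, so $c\ge2$ and $B\ne\emptyset$.

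The first graph is then $\sP(A_0,c)\{rX'\}$. For the other two, put $A=[c,A_0]$. The twig $[c,W]=[A,1,B]$ contracts to $[0]$, so its determinant is $0$. Hence $B=A^*$ and ${}^tA=({}^tB)^*$. The two graphs are therefore $\sH_m({}^tB)\{rX'\}$ and $\sQ(A)\{rX'\}$. The last assertion is clear from the table.
\end{proof}

\section{Proof of Theorem \ref{main}(1) and (2)}\label{5}

Assertion (1) holds because $\wDelta=D_\ell$.

We prove (2). If $\ell=0$, the only singular point is the image of $M$, and it is $\bk$-rational. Let $\ell\ge1$, and consider the description \eqref{first}. The curves $C_i$ are its $(-1)$-vertices. By Definition \ref{arm}, they lie in $n$ copies of one twig $[A,1,B]$, the last one used in building $X$. Deleting them leaves a connected graph $\wDelta^{(0)}$ containing the components of $D_0$, together with $n$ copies of $B$.

The divisor $\wDelta^{(0)}$ is $G$-invariant, so it is contracted to a $\bk$-rational singular point $p_0$. If $B=\emptyset$, there is no other singular point. If $B\ne\emptyset$, there are exactly $n$ others, one on each $C_i$. The group $G$ permutes them as it permutes the $C_i$, so they are $\bk$-rational exactly when $n=1$. Therefore
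\[
\bigl(\sharp\Sing(S),\ \sharp\Sing(S_{\kc})\bigr)=
\begin{cases}
(1,1)&\text{if }B=\emptyset,\\
(2,2)&\text{if }B\ne\emptyset\text{ and }n=1,\\
(1,n+1)&\text{if }B\ne\emptyset\text{ and }n\ge2.
\end{cases}
\]
Since $n=\rho(S_{\kc})$, this proves (i), (ii) and (iii). \qed

\section{Proof of Theorem \ref{main}(3)}\label{6}

Assume that $S_{\kc}$ is log canonical and that $n\ge2$. Write the graph as $\sK\{bX\}$, as in Proposition \ref{graph}. It has exactly $n$ vertices with self-intersection number $-1$. For an arm $X$, let $X^\circ$ be the connected component of the root after the $(-1)$-vertices are deleted. Thus $X^\circ$ is empty exactly when $X=T_t$ for some $t$.

\subsection{Case of no arms or of arms $T_t$}
If $b=0$, then $n\ge2$ excludes $\sH_m$ and $\sH_m(A)$, and we obtain (8)--(10). If $b>0$ and $X=T_t$, then the table of Proposition \ref{graph} gives (1)--(7).

From now on, let $b>0$ and $X^\circ\ne\emptyset$. Then $\wDelta^{(0)}$ consists of $\sK$ and the copies of $X^\circ$, and every marked vertex of $\sK$ is branching in $\wDelta^{(0)}$. We apply Lemma \ref{lc} to $\wDelta^{(0)}$.

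\subsection{The possible arms}\label{6-2}
We claim that no vertex of $X^\circ$ is branching in $\wDelta^{(0)}$. Suppose otherwise. Since $\wDelta^{(0)}$ has at most two branching vertices, $\sK$ has one marked vertex and $b=1$. Thus $\sK=\sH_m(A)$. But then the branches $X^\circ$ and $[A^*,m]$ at the marked vertex both have more than one vertex, contrary to Lemma \ref{lc}(3).

In an arm $W\{rX'\}$ with $(X')^\circ\ne\emptyset$, the marked vertex of $W$ would be branching in $\wDelta^{(0)}$. So, putting $\delta=d(X^\circ)$, we have two possibilities.
\begin{enumerate}
\item[($\alpha$)] $X=W(A,c)$ with $A\ne\emptyset$. Then $X^\circ=A$ and $\delta=d(A)\ge2$.
\item[($\beta$)] $X=[A,\one,B]\{rT_t\}$ with $[A,1,B]=W(A,c)$ and $r\,d(B)\ge2$. Then $X^\circ=[A,\,1+r(t+1),\,B]$. Since $d([A,1,B])=1$, we get
\begin{equation}\label{delta}
\delta=1+r(t+1)\,d(A)\,d(B)\ge3.
\end{equation}
\end{enumerate}

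We list the arms with $\delta\le4$. In case ($\alpha$), the twig $A$ is one of
\[
[2];\qquad[3],\ [2,2];\qquad[4],\ [2,2,2],
\]
for $\delta=2$, $3$, $4$, respectively. The adjoint fixes $[2]$ and interchanges the two twigs of each pair. Each $A$ gives one arm with $c=1$ and one series with $c\ge2$. In case ($\beta$), equation \eqref{delta} forces $t=0$ and $A=\emptyset$. Then $d(B)=c$, and $rc=\delta-1$ gives
\[
[\one]\{2T_0\},\ [\one,2]\{T_0\}\quad(\delta=3),\qquad
[\one]\{3T_0\},\ [\one,2,2]\{T_0\}\quad(\delta=4).
\]
Altogether these are the rows of Tables \ref{t2}, \ref{t3} and \ref{t4}.

\subsection{Case $\sK\ne\sH_m(A)$}
If $\sK=\sP$, then Lemma \ref{lc}(2) reads $b(1-1/\delta)\le2$ with $b\ge3$. Hence
\[
(b,\delta)=(3,2),\ (4,2)\ \text{or}\ (3,3).
\]
If $\sK=\sH_m$, it reads $(1-1/m)+b(1-1/\delta)\le2$ with $b\ge2$. Hence
\[
(m,b,\delta)=(m,2,2),\ (2,3,2),\ (2,2,3),\ (3,2,3)\ \text{or}\ (2,2,4).
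\]
If $\sK$ has two marked vertices, then Lemma \ref{lc}(3) applies. At each marked vertex, the branches not containing the other one must be two copies of $[2]$. They are the $b$ copies of $X^\circ$ and, unless $\sK=\sQ$, the end of $\sK$ beyond that vertex. Hence $\delta=2$, and since $m_A\ge3$,
\[
(\sK,b)=(\sQ,2),\ (\sQ([2]),1)\ \text{or}\ (\sP(\emptyset,2),1).
\]

These possibilities are the columns of Tables \ref{t2}, \ref{t3} and \ref{t4}. In the four positions marked by a dash, $\wDelta^{(0)}$ would be the extended Dynkin diagram $\widetilde D_7$, $\widetilde D_5$, $\widetilde E_6$ or $\widetilde E_7$, and these are not negative definite. The other positions are the graphs (18)--(35) and (37)--(52).

\subsection{Case $\sK=\sH_m(A)$}
The two branches of $\sK$ at its marked vertex have determinants
\[
a=d(A)\ge2\qquad\text{and}\qquad a'=d([A^*,m])=ma-d(\underline{A^*})>a.
\]
So Lemma \ref{lc}(2) gives $b=1$ and $1/a+1/a'+1/\delta\ge1$. Since $n\ge2$, the arm is of type ($\beta$) with $r=n\ge2$, and in particular $\delta\ge3$.

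As $\frac13+\frac14+\frac13<1$, we get $a=2$. Thus $A=A^*=[2]$ and $a'=2m-1$. The inequality now says that $m=2$ and $\delta\le6$, or $m=3$ and $\delta=3$. By \eqref{delta}, the condition $\delta\le6$ means that either $t+1=d(A_X)=d(B_X)=1$ and $r\le5$, or $r=2$ and exactly one of these three numbers is $2$, the other two being $1$. Here $X=[A_X,\one,B_X]\{rT_t\}$. These solutions are the rows of Table \ref{t5}, and they give the graphs (11)--(17) and (36).

This completes the proof of Theorem \ref{main}. \qed

\appendix
\section{List of configurations}\label{A}

We use the notation of Definitions \ref{W} and \ref{arm} and of Proposition \ref{graph}. The parameters satisfy $t,t'\ge0$ and $m\ge2$, the twig $A$ is admissible, and $n=2n'$ in (4)--(7).

\subsection{Graphs (1)--(10)}
The last column gives the self-intersection number of the marked vertices.
\[
\begin{array}{rlll}
(1)&\sP\{nT_t\}&n\ge3&-(t+1)n+1\\
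(2)&\sH_m\{nT_t\}&n\ge2&-(t+1)n\\
(3)&\sH_m(A)\{nT_t\}&n\ge2&-(t+1)n-1\\
(4)&\sQ\{n'T_t\}&n'\ge2&-(t+1)n'\\
(5)&\sQ(A)\{n'T_t\}&n'\ge1&-(t+1)n'-1\\
(6)&\sP(\emptyset,t'+2)\{n'T_t\}&n'\ge1&-(t+1)n'-1\\
(7)&\sP(A,t'+2)\{n'T_t\}&n'\ge1&-(t+1)n'-1\\
(8)&\sQ(A)&&-1\\
(9)&\sP(\emptyset,t+2)&&-1\\
(10)&\sP(A,t+2)&&-1
\end{array}
\]

\begin{rem}\label{misprint}
In the arXiv version of \cite{Sw22}, the marked vertices are labeled $-(t+1)n+1$ in both (2) and (3), and $-(t+1)n'$ in (5). With those labels the determinant of the graph is not $-1$. However, every normal crossing boundary of the affine plane has determinant $-1$, since it is related to a line in $\bP^2$ by blow-ups and contractions. The pictures (2) and (3) also carry the condition $n\ge3$, although $n=2$ occurs. These are misprints: \cite[\S7.1]{Sw22} uses the weights given above for (2) and (5), and \cite[\S8.1]{Sw22} uses the range $n\ge2$. The other $49$ entries agree with the pictures as printed.
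\end{rem}

\subsection{Graphs (11)--(52)}
Each number in Tables \ref{t2}--\ref{t5} denotes the graph $\sK\{bX\}$, with $X$ given by the row and $(\sK,b)$ by the column. The drop of $X$ is $c$. The twigs with special parameters are
\[
\sQ([2])=[2,\one,2,2,\one,2],\qquad\sP(\emptyset,2)=[2,\one,3,\one,2],\qquad\sH_m([2])=[2,\one,2,m].
\]

\begin{table}[ht]
\[
\begin{array}{l|c|ccccccc}
&\sK&\sH_m&\sP&\sH_2&\sP&\sQ([2])&\sP(\emptyset,2)&\sQ\\
X&c\ \backslash\ b&2&3&3&4&1&1&2\\\hline
{[2,1]}&1&(18)&(26)&(28)&(30)&\text{--}&(33)&\text{--}\\
{[2,1,3,t\times2]}&t+2&(19)&(27)&(29)&(31)&(32)&(34)&(35)
\end{array}
\]
\caption{$\delta=2$.}\label{t2}
\end{table}

\begin{table}[ht]
\[
\begin{array}{l|c|ccc}
X&c&(\sH_2,2)&(\sH_3,2)&(\sP,3)\\\hline
{[\one]\{2T_0\}}&1&(20)&(45)&(48)\\
{[3,1,2]}&1&(21)&(46)&(49)\\
{[3,1,2,3,t\times2]}&t+2&(22)&(47)&(50)\\
{[\one,2]\{T_0\}}&2&(23)&(40)&(51)\\
{[2,2,1]}&1&(24)&(41)&\text{--}\\
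{[2,2,1,4,t\times2]}&t+2&(25)&(42)&(52)
\end{array}
\]
\caption{$\delta=3$ and $\sK\ne\sH_m(A)$.}\label{t3}
\end{table}

\begin{table}[ht]
\[
\begin{array}{l|c|c}
X&c&(\sH_2,2)\\\hline
{[\one]\{3T_0\}}&1&(37)\\
{[4,1,2,2]}&1&(38)\\
{[4,1,2,2,3,t\times2]}&t+2&(39)\\
{[\one,2,2]\{T_0\}}&3&(43)\\
{[2,2,2,1]}&1&\text{--}\\
{[2,2,2,1,5,t\times2]}&t+2&(44)
\end{array}
\]
\caption{$\delta=4$ and $\sK\ne\sH_m(A)$.}\label{t4}
\end{table}

\begin{table}[ht]
\[
\begin{array}{l|c|c|cc}
X&c&\delta&(\sH_2([2]),1)&(\sH_3([2]),1)\\\hline
{[\one]\{2T_0\}}&1&3&(11)&(12)\\
{[\one]\{3T_0\}}&1&4&(13)&\\
{[\one]\{4T_0\}}&1&5&(14)&\\
{[\one]\{2T_1\}}&1&5&(15)&\\
{[2,\one]\{2T_0\}}&1&5&(16)&\\
{[\one,2]\{2T_0\}}&2&5&(17)&\\
{[\one]\{5T_0\}}&1&6&(36)&
\end{array}
\]
\caption{$\sK=\sH_m(A)$.}\label{t5}
\end{table}

\clearpage
\end{document}
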